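\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\vesc}{v_{\rm esc}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Frequency Combs and Flicker in Transient Radio Lines from Axion Miniclusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutron star that crosses an axion minicluster emits a transient radio line. Ray tracing predicts that the rotating plasma typically broadens this line to a fractional width of $10^{-6}$ or more, and that the rotation-averaged flux follows the smooth density profile. We keep the phase of the axion field and show that both predictions are averages over a much sharper signal. In any magnetosphere that responds linearly and rotates rigidly, and to all orders in the axion-photon coupling, the line is a frequency comb with teeth spaced by the spin frequency. The plasma sets only its envelope. For the benchmark encounter of Witte et al., the teeth have fractional width $2\times10^{-14}$ and fill less than $0.2\%$ of the line. Correlating voltages between rotations then lowers the detectable flux by a factor of 22, or about 12 after trial factors, relative to searches that sum power. We also show that the star samples nearly a single mode of the axion field, so the flux flickers with an rms amplitude of at least $95\%$ on a timescale of about half an hour. The comb requires a quiet magnetosphere and a faint event, and we estimate both conditions. The flicker does not require a phase-stable magnetosphere.
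\end{abstract}

\maketitle

\section{Introduction}

The axion solves the strong CP problem~\cite{PQ} and is a leading candidate for dark matter. If the Peccei-Quinn symmetry breaks after inflation, much of the axion density may end up in bound miniclusters~\cite{HoganRees,KolbTkachev}, some with axion stars at their centers. Such clumps rarely pass through a laboratory, which motivates searching for them in the sky.

Neutron stars offer a way to do so. Infalling axions convert resonantly into radio photons where the plasma frequency is close to the axion mass~\cite{Pshirkov,Huang,Hook}. The signal is usually computed by ray tracing, which has shown that the rotating plasma refracts the photons and shifts their frequencies~\cite{Witte21,Battye21}. Recent work has added an improved conversion probability~\cite{MGM}, anisotropic propagation in curved spacetime~\cite{McDonaldWitte}, and strong mixing~\cite{Tjemsland}.

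A clump passing a neutron star makes this line transient~\cite{Edwards,Bai}. The most detailed prediction is that of Witte et al.~\cite{Witte23}, who followed individual axions and photons through the encounter. For ordinary spins and misalignments they found a fractional line width $f_\sigma\sim10^{-6}$--$10^{-4}$, dominated by the plasma. Their minicluster light curve is a smooth rise and fall, modulated at the spin period. Later forecasts~\cite{Amaral} and the Green Bank search toward M31~\cite{Walters} also treat the signal as an incoherent line, and the latter looks for an amplitude that varies slowly over two hours.

These calculations add intensities. For the smooth halo this is appropriate, since the axion field loses its phase long before the star completes a turn. A minicluster, however, has internal velocities of centimeters per second, and its field stays coherent for hundreds of rotations. In this work we show that the observed electric field then takes the form
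\begin{equation}\label{eq:intro}
E(t)\simeq e^{-i\omega_0t}\,\psi(-\vec v t)\,h(t),\quad h(t+P)=h(t).
\end{equation}
Here $\psi$ is the wave function of the minicluster along the path of the star, $P$ is the spin period, and $h$ contains all of the magnetospheric physics. The periodic factor splits the line into a comb, whose benchmark teeth are $5\times10^7$ times narrower than $f_\sigma=10^{-6}$. The random factor makes the light curve flicker. We derive both effects, with bounds that hold for any isotropic bound velocity distribution, and we obtain the resulting gain in sensitivity. None of the derivations requires computing $h$.

Several ingredients are known from other settings. Periodic linear systems generate sidebands, as in the rotational Doppler effect~\cite{Birula}, and periodic signal statistics are used in communications~\cite{Gardner} and pulsar astronomy~\cite{Demorest}. Haloscope analyses account for the random amplitude of the axion field~\cite{Foster,Centers}, for interference inside miniclusters~\cite{Dandoy22,Dandoy23}, and for the narrow lines of cold streams~\cite{Visinelli26}. Gravitational focusing of wave dark matter is treated in Ref.~\cite{KimLenoci}. Axion sidebands of other origins arise from a periodic axion background~\cite{Yao} and from a plasma instability~\cite{Tolman}. To our knowledge, neither the spin-frequency comb nor the flicker has been derived for clump-neutron star encounters.

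Section~\ref{sec:clumps} describes the clumps as waves, and \Sec{sec:transfer} connects the incoming field to the observed one. Section~\ref{sec:results} gives the line shape, the time structure, the sensitivity and the range of validity. We conclude in \Sec{sec:conc}. We set $\hbar=c=1$.

\section{Axion Miniclusters and Axion Stars as Waves}\label{sec:clumps}

The clump moves with asymptotic velocity $\vec v$ relative to a neutron star of mass $M$ and spin frequency $\Omega=2\pi/P$. All numbers below follow from the stated formulas and the benchmark of Ref.~\cite{Witte23}, listed in Table~\ref{tab:fid}.

\begin{table}[b]
\begin{tabular}{|c|c||c|c|}
\hline
$m_a$ & $26\,\mu$eV & $\sigma$ & $1.9$ cm/s\\
$g_{a\gamma\gamma}$ & $10^{-14}\,{\rm GeV}^{-1}$ & $\vesc$ & $3.6$ cm/s\\
$B_0$ & $1.6\times10^{14}$ G & $r_c$ & $18.2$ km\\
$P$ & $3.76$ s & $b_c$ & $2.4\times10^4$ km\\
$M$, $R_{\rm NS}$ & $1\,M_\odot$, $10$ km & $m_a\sigma b_c$ & $0.20$\\
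$M_{\rm AMC}$ & $10^{-12}M_\odot$ & $\Omega/2\pi$ & $0.266$ Hz\\
$R_{\rm AMC}$ & $1.86\times10^9$ km & $\delta\omega/2\pi$ & $0.13$ mHz\\
$b$ & $10^8$ km & $W/\Omega$ & $1.9\times10^{-3}$\\
$v$ & $100$ km/s & $\tau_c$ & $2.1\times10^3$ s\\
\hline
\end{tabular}
\caption{Benchmark inputs from Ref.~\cite{Witte23} (left) and quantities derived in the text (right). Here $B_0$ is the polar surface field and $b$ is the impact parameter of the minicluster.}
\label{tab:fid}
\end{table}

\subsection{Axion Miniclusters}

A virialized minicluster is a superposition of many bound modes with random phases~\cite{Dandoy22,Dandoy23}. In a region small compared with the cluster, its nonrelativistic field in its own rest frame is
\begin{align}
\psi(\vec y)&=\int d^3u\;c(\vec u)\,e^{im_a\vec u\cdot\vec y},\label{eq:psi}\\
\langle c(\vec u)c^*(\vec u')\rangle&=n\,\tilde f(\vec u)\,\delta^3(\vec u-\vec u').\label{eq:cc}
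\end{align}
The $c(\vec u)$ are circular Gaussian variables, and $n$ is the mean local number density. We take the normalized velocity distribution $\tilde f$ to be isotropic, with one-dimensional variance $\sigma^2$, and to vanish for $u>\vesc$. The normalized correlation function of $\psi$ is
\begin{equation}\label{eq:C}
C(\vec y)=\int d^3u\,\tilde f(\vec u)\,e^{im_a\vec u\cdot\vec y}.
\end{equation}

The benchmark has a Navarro-Frenk-White profile truncated at $R_{\rm AMC}=100\,r_s$. With $\chi(x)=\ln(1+x)-x/(1+x)$, the circular and escape speeds are
\begin{align}
v_{\rm circ}^2&=\frac{GM_{\rm AMC}}{r}\frac{\chi(r/r_s)}{\chi(100)},\\
\vesc^2&=\frac{2GM_{\rm AMC}}{\chi(100)}\left[\frac{\ln(1+r/r_s)}{r}-\frac{1}{101\,r_s}\right].
\end{align}
We set $\sigma=v_{\rm circ}$ and evaluate both speeds at $r=b$. Reference~\cite{Witte23} uses their smaller values at $R_{\rm AMC}$, which would strengthen our results. Where a specific shape is needed for illustration, we use an untruncated Maxwellian.

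We consider observations much shorter than $b/v=10^6$ s, so that $n$ and $\tilde f$ are constant. The internal evolution of the cluster during infall is also negligible. Over a fall from $z_0=10^9$ km, which is far beyond the focusing length $GM/v^2\simeq1.3\times10^7$ km, self-gravity and internal motion produce a phase of only $m_a\vesc^2z_0/v\lesssim10^{-2}$.

In the frame of the neutron star, the mode $\vec u$ has energy
\begin{equation}
\omega_{\vec u}=m_a+\tfrac12m_a|\vec v+\vec u|^2 ,
\end{equation}
and we write $\omega_0$ for its value at $\vec u=0$. Since $u\le\vesc<v$, all energies lie in an interval $I$ of width
\begin{equation}\label{eq:W}
W=2m_av\,\vesc .
\end{equation}
Their rms spread is $\delta\omega=m_av\sigma$, up to corrections of relative order $\sigma/v$. The static gravitational field of the neutron star accelerates the axions to a sizable fraction of the speed of light, but it conserves each $\omega_{\vec u}$. Infall therefore does not widen $I$.

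\subsection{Axion Stars}

An axion star is a single mode. Following Refs.~\cite{Bai,Witte23}, we switch off its self-gravity at the Roche radius $r_R$, where its speed is $v_R=(v^2+2GM/r_R)^{1/2}$. Let $\vec y$ and $\vec q$ be position and momentum relative to its center. To first order in these, the energy of an axion differs from the mean by
\begin{equation}
\vec v_R\cdot\vec q+\frac{GMm_a}{r_R^2}\,\hat r\cdot\vec y .
\end{equation}
The two terms have zero symmetrized correlation in a state with a real wave function. For the profile $\psi\propto{\rm sech}(y/R)$~\cite{Schiappacasse}, one has $\langle y^2\rangle=7\pi^2R^2/20$ and $\langle q^2\rangle=(12+\pi^2)/(3\pi^2R^2)$. The conserved energy variance is thus
\begin{equation}\label{eq:AS}
\delta\omega_{\rm AS}^2=\frac{12+\pi^2}{9\pi^2}\frac{v_R^2}{R^2}
+\frac{7\pi^2}{60}\left(\frac{GMm_aR}{r_R^2}\right)^2 .
\end{equation}
The $10^{-13}M_\odot$ star of Ref.~\cite{Witte23} has $R\simeq1400$ km and $r_R\simeq1.06\times10^8$ km. This gives $\delta\omega_{\rm AS}\simeq0.04\,{\rm s}^{-1}\simeq0.024\,\Omega$.

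\section{From the Incoming Field to the Observed Voltage}\label{sec:transfer}

We make two assumptions about the magnetosphere. First, the axion field and the radio wave are linear perturbations of a stable background. Second, the background repeats itself with period $P$. The ray-tracing calculations of Refs.~\cite{Witte21,Battye21,McDonaldWitte,Witte23} make both assumptions, since they prescribe a rigidly rotating field and plasma, usually those of Goldreich and Julian~\cite{GJ}. We discuss their realism in \Sec{sec:validity}.

\subsection{The Periodic Response}

Let $E_{\vec u}(t)$ be one polarization of the electric field at a distant observer, at rest relative to the star, when only the mode $\vec u$ is incident with unit amplitude. It is obtained from the retarded solution of the coupled axion, Maxwell and plasma equations.\footnote{We keep the positive-frequency part of the incident field. The other part would reach the same band only after a shift by $2m_a\sim5\times10^{10}\,\Omega$, and we neglect it.}

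The shift $t\to t+P$ leaves these equations unchanged and multiplies the incident wave by $e^{-i\omega_{\vec u}P}$. By linearity and uniqueness of the retarded solution, it multiplies $E_{\vec u}$ by the same factor. Hence $E_{\vec u}=e^{-i\omega_{\vec u}t}h_{\vec u}(t)$ with $h_{\vec u}$ periodic, which is Floquet's theorem for this problem. Expanding $h_{\vec u}$ in harmonics and superposing the modes, we find
\begin{equation}\label{eq:floquet}
E(t)=\int d^3u\;c(\vec u)\sum_{N\in\mathbb Z}h_{\vec u,N}\,e^{-i(\omega_{\vec u}+N\Omega)t}.
\end{equation}
This argument uses neither geometric optics nor an expansion in $g_{a\gamma\gamma}$. It allows for curved spacetime, absorption, multiple reflections and arbitrary field geometry. In particular, it does not depend on the conversion probability or on the de-phasing prescription of Refs.~\cite{Witte21,Witte23}.

\subsection{The Capture Aperture}

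To describe the flicker we also need to know which part of the incident wave is used. Setting $\omega^2-k^2=m_a^2$ in the Langmuir-O dispersion relation,
\begin{equation}
\omega^4-(k^2+\omega_p^2)\,\omega^2+k^2\omega_p^2\cos^2\theta=0,
\end{equation}
gives $\omega_p^2=m_a^2\omega^2/(\omega^2-k^2\cos^2\theta)\ge m_a^2$, where $\theta$ is the angle between $\vec k$ and $\vec B$. Conversion therefore occurs inside the largest radius $r_c$ at which $\omega_p=m_a$. For a Goldreich-Julian dipole, $\omega_p^2\le(2e\Omega B_0/m_e)(R_{\rm NS}/r)^3$, and we use the resulting upper limit $r_c=18.2$ km.

An axion with impact vector $\vec\xi\perp\vec v$ has specific angular momentum $\ell=v\xi$. For $v^2\ll GM/r_c$, its radial velocity in the Schwarzschild metric obeys
\begin{equation}\label{eq:geo}
\dot r^2=\frac{2GM}{r}-\frac{\ell^2}{r^2}\left(1-\frac{2GM}{r}\right).
\end{equation}
Requiring $\dot r^2\ge0$ at $r_c$ shows that only axions with
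\begin{equation}\label{eq:bc}
\xi\le b_c=\frac{r_c}{v}\left(\frac{2GM}{r_c-2GM}\right)^{1/2}
\end{equation}
can convert. The neutron star thus views the minicluster through a disk of radius $b_c$.

\subsection{The Observed Field}

In this subsection we assume weak mixing and use geometric optics, which is justified by $m_ar_c\simeq2\times10^6$. The response is then a sum over the rays $\alpha$ that reach the observer at time $t$,
\begin{equation}\label{eq:rays}
h_{\vec u}(t)=\sum_\alpha A_\alpha(t)\,e^{i\phi_\alpha(t,\vec u)} .
\end{equation}
Each ray consists of an axion orbit followed by a photon path. The amplitudes change by a fraction of order $\sigma/v$ across the velocity distribution, and we neglect this change. The phases must be treated more carefully.

Let a ray cross a reference plane, a distance $z_0$ upstream, at $(t_i,\vec x_i)$. With $\vec k=m_a(\vec v+\vec u)$, its total phase is
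\begin{equation}
\phi_\alpha-\omega_{\vec u}t=\vec k\cdot\vec x_i-\omega_{\vec u}t_i+\mathcal A ,
\end{equation}
where $\mathcal A$ is the action from the crossing to the observer. This phase is stationary with respect to the crossing and the conversion event. Only its explicit dependence on $\vec k$ therefore contributes to the derivative, and at $\vec u=0$
\begin{equation}\label{eq:HJ}
\frac{\partial\phi_\alpha}{\partial\vec k}=\vec x_i+\vec v\,(t-t_i)=\vec\xi_\alpha+\vec v\,\Delta_\alpha .
\end{equation}
Here $\vec\xi_\alpha$ is the impact vector of the parent axion and $\Delta_\alpha$ is a time delay.

The part of $\Delta_\alpha$ common to all rays only shifts the origin of time. The Keplerian fall time depends on the ray through $(GM/v^3)\ln\epsilon$, where the eccentricity obeys $\epsilon^2=1+(\xi v^2/GM)^2$. The corresponding displacement is about $\xi^2v^2/2GM\lesssim20$ km, and the milliseconds spent near the star add less than this. Both are negligible compared with the coherence length $1/(m_a\sigma)=1.2\times10^5$ km. Terms of second order in $\vec u$ are of order $m_au^2z_0/v$, which is small by \Sec{sec:clumps}.

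We may thus write $\phi_\alpha(t,\vec u)=\phi_\alpha(t,0)+m_a\vec u\cdot\vec\xi_\alpha$ and $\omega_{\vec u}=\omega_0+m_a\vec u\cdot\vec v$. The integral over $\vec u$ then reproduces \Eq{eq:psi}:
\begin{equation}\label{eq:master}
E(t)=e^{-i\omega_0t}\sum_\alpha h_\alpha(t)\,\psi\big(\vec\xi_\alpha(t)-\vec vt\big),
\end{equation}
with $h_\alpha=A_\alpha e^{i\phi_\alpha(t,0)}$ and $\xi_\alpha\le b_c$. Each ray carries the value of the wave function at the place from which its axion came. When $m_a\sigma b_c\ll1$, the field $\psi$ is constant across the aperture and \Eq{eq:master} reduces to \Eq{eq:intro}.

\section{Results}\label{sec:results}

\subsection{Line Width}

Equation~\eqref{eq:floquet} shows that, in every realization of the minicluster, the signal contains only frequencies in the set
\begin{equation}\label{eq:support}
\bigcup_{N\in\mathbb Z}\,(I+N\Omega).
\end{equation}
These windows are disjoint whenever $W<\Omega$, that is, when
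\begin{equation}\label{eq:resolved}
\vesc<\frac{\pi}{m_avP}=19\,\frac{\rm m}{\rm s}\;
\frac{26\,\mu{\rm eV}}{m_a}\,\frac{100\,{\rm km/s}}{v}\,\frac{3.76\,{\rm s}}{P}.
\end{equation}
They then fill a fraction $W/\Omega$ of the band, which is $0.19\%$ for the benchmark. An observation of length $T$ adds the usual instrumental width $1/T$.

To find the shape of the teeth, let $\mathcal R(\tau)$ be $\langle E(t+\tau)E^*(t)\rangle$ averaged over one rotation. Equations~\eqref{eq:cc} and \eqref{eq:floquet} give
\begin{equation}\label{eq:R}
\mathcal R(\tau)=n\int d^3u\,\tilde f(\vec u)\sum_N|h_{\vec u,N}|^2e^{-i(\omega_{\vec u}+N\Omega)\tau}.
\end{equation}
At $\tau=jP$, with $j$ an integer, the harmonic number drops out of the exponent. The remaining sum $\sum_N|h_{\vec u,N}|^2$ is the rotation-averaged flux of a cold stream with velocity $\vec v+\vec u$.

In geometric optics this flux is the average of $\sum_\alpha|A_\alpha|^2$, because different rays have different frequencies and their cross terms average out. It is therefore independent of $\vec u$ to order $\sigma/v$, and
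\begin{equation}\label{eq:revival}
\mathcal R(jP)=\mathcal R(0)\,e^{-i\omega_0jP}\,\gamma(jP),\quad
\gamma(\tau)\equiv C(-\vec v\tau).
\end{equation}
Stacking the teeth thus yields the Fourier transform of $\gamma$. This is the distribution of internal velocities along $\vec v$, mapped to frequency by $\omega-\omega_0=m_a\vec v\cdot\vec u$. Its fractional rms width is
\begin{equation}\label{eq:tooth}
\frac{\delta\omega}{m_a}=v\sigma\simeq2.1\times10^{-14}.
\end{equation}

The ray-tracing line shape is recovered at short lags. Expanding the phases in \Eq{eq:rays} to first order in $\tau$ gives
\begin{equation}
\mathcal R(\tau)\simeq\frac nP\int_0^Pdt\sum_\alpha|A_\alpha|^2e^{-i(\omega_0-\dot\phi_\alpha)\tau}.
\end{equation}
Since $\omega_0-\dot\phi_\alpha$ is the arrival frequency of ray $\alpha$, this is the Fourier transform of the flux-weighted histogram of ray frequencies. The width $f_\sigma$ of Ref.~\cite{Witte23} is therefore the width of the envelope of the comb. For $f_\sigma=10^{-6}$, about $5\times10^4$ teeth lie within one standard deviation of its center.

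The correlation decays after $1/(f_\sigma m_a)\simeq25\,\mu$s, as ray tracing predicts. It then revives almost completely once per rotation, because the plasma imposes the same phase history on every turn. Adding intensities discards these revivals.

\subsection{Time Structure}

Let $F(t)$ be the flux averaged over one rotation. The field $\psi$ hardly changes in that time, since $\delta\omega P\ll1$. Dropping cross terms between rays as above, \Eq{eq:master} gives
\begin{equation}\label{eq:F}
\frac{F(t)}{\bar F}=\frac1n\int dw(\vec\xi)\,\big|\psi(\vec\xi-\vec vt)\big|^2 .
\end{equation}
The mean $\bar F$ is the ray-tracing flux. The probability measure $w$ is the distribution of the $\vec\xi_\alpha$, weighted by $|A_\alpha|^2$, and is supported on $\xi\le b_c$. Wick's theorem yields
\begin{equation}\label{eq:cov}
\frac{{\rm Cov}[F(t+\tau),F(t)]}{\bar F^2}=\iint dw\,dw'\,\big|C(\vec\xi-\vec\xi'-\vec v\tau)\big|^2 .
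\end{equation}

Denote the value at $\tau=0$ by $\mu^2$, so that $\mu$ is the fractional rms fluctuation. We can bound it without knowing $w$ or $\tilde f$. If $\vec u$ and $\vec u'$ are drawn independently from $\tilde f$, then
\begin{equation}
|C(\vec y)|^2=\big\langle\cos[m_a(\vec u-\vec u')\cdot\vec y]\big\rangle\ge1-m_a^2\sigma^2y^2 .
\end{equation}
Also, $\iint dw\,dw'|\vec\xi-\vec\xi'|^2\le2\int dw\,\xi^2\le2b_c^2$. Hence
\begin{equation}\label{eq:mu}
\mu^2\ge1-2\,(m_a\sigma b_c)^2 .
\end{equation}
For the benchmark, $\mu>0.95$ from every viewing direction.

The distribution of $F$ is constrained as well. Diagonalizing the quadratic form in \Eq{eq:F} gives $F/\bar F=\sum_i\lambda_iX_i$, where the $X_i$ are independent unit exponential variables, $\sum_i\lambda_i=1$ and $\sum_i\lambda_i^2=\mu^2$. The largest weight obeys $\lambda_1\ge\sum_i\lambda_i^2$, so
\begin{equation}
{\rm Prob}(F>x\bar F)\ge e^{-x/\mu^2}.
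\end{equation}
More than $91\%$ of the benchmark flux is thus carried by one exponentially distributed mode. In the single-mode limit, the source is below a tenth of its mean flux $10\%$ of the time and above three times the mean $5\%$ of the time.

For a Maxwellian, \Eq{eq:cov} equals $\mu^2e^{-\delta\omega^2\tau^2}$. The correlation time is
\begin{equation}\label{eq:tauc}
\tau_c\equiv\int_{-\infty}^\infty|\gamma|^2d\tau=\frac{\sqrt\pi}{m_av\sigma}\simeq35\ {\rm min}.
\end{equation}
The flux averaged over a time $T$ has fractional variance $\mu^2\tau_T/T$, where
\begin{align}
\tau_T&\equiv\int_{-T}^{T}\Big(1-\frac{|\tau|}{T}\Big)|\gamma|^2d\tau\nonumber\\
&=\tau_c\,{\rm erf}(\delta\omega T)-\frac{1-e^{-\delta\omega^2T^2}}{\delta\omega^2T}.\label{eq:tauT}
\end{align}
Even two-hour averages fluctuate by about $50\%$. A search that requires a steady amplitude within a session, or agreement between sessions, can therefore reject a real event.

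\subsection{Sensitivity of a Coherent Search}

Divide the baseband voltages into $J=T/P$ rotations. Let the vector $x_j$ hold the samples of rotation $j$, multiplied by $e^{i\omega_0jP}$ and normalized so that the noise is white, circular Gaussian and of unit variance. Consider the statistic
\begin{equation}\label{eq:Q}
Q=\sum_{j,j'}\Lambda_{jj'}\;x_j^\dagger V x_{j'},
\end{equation}
with positive semidefinite matrices $V$ and $\Lambda$. The matrix $V$ is an arbitrary weighting of time and frequency within one rotation. The choice $\Lambda=1$ sums the weighted power over rotations. It includes radiometer searches and searches matched to the line envelope or to the pulse profile~\cite{Battye23}. Off-diagonal elements of $\Lambda$ correlate different rotations, as in cross-correlation searches for gravitational waves~\cite{Dhurandhar}.

Let $g_{\vec u}$ be the samples of $E_{\vec u}$ in the first rotation. By \Eq{eq:floquet}, the signal in rotation $j$ is
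\begin{equation}
s_j=\int d^3u\;c(\vec u)\,e^{-i(\omega_{\vec u}-\omega_0)jP}g_{\vec u}.
\end{equation}
It follows that $\langle s_j^\dagger Vs_{j'}\rangle=\varepsilon\,\Gamma_{j'j}$, where $\varepsilon$ is the mean filtered signal energy per rotation and
\begin{equation}
\Gamma_{j'j}=\gamma_{j'-j},\quad \gamma_j=\int_I d\omega\,p(\omega)\,e^{-i(\omega-\omega_0)jP}.
\end{equation}
Here $p$ is the probability density of $\omega_{\vec u}$ under the non-negative weight $\tilde f(\vec u)\,g_{\vec u}^\dagger Vg_{\vec u}$.

The signal raises the mean of $Q$ by $\varepsilon\,\tr(\Lambda\Gamma)$, and noise alone gives $Q$ the variance $\tr\Lambda^2\,\tr V^2$. The signal-to-noise ratio is therefore
\begin{equation}
{\rm SNR}=\frac{\varepsilon}{\sqrt{\tr V^2}}\;\frac{\tr(\Lambda\Gamma)}{\sqrt{\tr\Lambda^2}} .
\end{equation}
By the Cauchy-Schwarz inequality it is largest for $\Lambda=\Gamma$. The gain $\mathcal G$ over $\Lambda=1$ satisfies
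\begin{equation}\label{eq:gain}
\mathcal G^2=\frac{\tr\Gamma^2}{J}=\sum_{|j|<J}\Big(1-\frac{|j|}{J}\Big)|\gamma_j|^2 .
\end{equation}
For $W<\Omega$ and large $J$, Parseval's identity turns the sum into $\Omega\int p^2d\omega$. Since $p$ is normalized on an interval of width $W$, we have $\int p^2d\omega\ge1/W$. Thus
\begin{equation}\label{eq:bound}
\mathcal G\ge\left(\frac{\Omega}{W}\right)^{1/2}=\left(\frac{\pi}{m_av\,\vesc P}\right)^{1/2}\simeq23 .
\end{equation}

This bound holds for every $V$, every bound velocity distribution and every linear periodic magnetosphere, without geometric optics. The value $(\Omega/W)^{1/2}$ can be reached without knowing $p$, by taking $\Lambda$ to project onto the frequencies in $I$. In that case $\tr(\Lambda\Gamma)\to J$ and $\tr\Lambda^2\to JW/\Omega$.

For finite $T$ and a Maxwellian, $\gamma_j=\gamma(jP)$ and $\mathcal G^2\simeq\tau_T/P$. Two hours of data give $\mathcal G\simeq22$. The SNR is linear in the flux, so at a fixed SNR threshold the detectable flux falls by a factor of 22. For weak mixing the detectable coupling falls by a factor of $4.7$.

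A blind search pays for its extra templates. The offset of the comb takes about $\Omega/\delta\omega\sim2\times10^3$ values. The period must be matched to a fraction $\delta\omega/(f_\sigma m_a)\sim2\times10^{-8}$. This gives about $10^{11}$ templates per $e$-fold in $P$. We allow $10^{17}$ in total, to leave room for spin-down and residual Doppler drift.

To convert this into a threshold we use Lemma~1 of Ref.~\cite{Laurent}. For independent standard normal $Y_i$ and weights $a_i\ge0$, it states that $\sum_ia_i(Y_i^2-1)$ exceeds $2\|a\|_2\sqrt x+2\|a\|_\infty x$ with probability at most $e^{-x}$. Applied to $Q$, it shows that the threshold
\begin{equation}
z=\sqrt{2x}+\frac{x}{\sqrt K},\qquad K=\frac{\tr V^2}{\|V\|^2},
\end{equation}
in units of the noise standard deviation, has false-alarm probability at most $e^{-x}$. A filter spanning the line has $K\sim10^5$.

A radiometer search with a false-alarm probability of $10^{-9}$ per channel needs $z=6.0$. Dividing that probability by $10^{17}$ gives $x=60$ and $z=11.1$. The net gain is then about 12 in flux and $3.5$ in coupling. We have not assessed the computing cost of a blind search, which is much smaller when the period is known.

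\subsection{Dependence on the Encounter Parameters}

By \Eq{eq:geo}, orbits near the star depend on the speed $v$ only through $\vec\ell=v\vec\xi$. The incident rate is $nv\,d^2\xi=(n/v)\,d^2\ell$. For $b\gg b_c$ this gives
\begin{equation}
\bar F(t)\propto\frac1v\,n\big(\sqrt{b^2+v^2t^2}\big),
\end{equation}
with a sky pattern independent of $b$ and $v$. This is the usual focusing law~\cite{Walters}. It agrees with the numerical finding of Ref.~\cite{Witte23} that $b$ mainly rescales the flux and that slow off-center encounters are brighter. Slow encounters also have narrower teeth, since $W\propto v$.

At fixed characteristic density the internal speeds scale as $M_{\rm AMC}^{1/3}$. The central escape speed of the benchmark is $6.2$ cm/s. Equation~\eqref{eq:resolved} therefore holds at every impact parameter for $M_{\rm AMC}\lesssim3\times10^{-5}M_\odot$. The flicker is of order unity when $m_a\sigma b_c\lesssim1$, which corresponds to $M_{\rm AMC}\lesssim10^{-10}M_\odot$ at the benchmark $b/r_s$. For the smooth halo $W/\Omega\gtrsim10^4$, so the teeth merge into the continuous line of Refs.~\cite{Witte21,Battye21}.

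\subsection{Axion Stars}

The energy spectrum of an axion star has tails, but the comb survives in linear theory. Split the incident state of $N_a$ axions into energies within $\Delta$ of the mean and a remainder. By \Eq{eq:floquet}, the first part radiates only within $\Delta$ of the teeth. By Chebyshev's inequality, the remainder contains at most $N_a\delta\omega_{\rm AS}^2/\Delta^2$ axions.

Let $p_{\max}$ be the largest conversion probability of any incident state at the relevant energies, and let $\bar p$ be that of the actual state. The fraction of all photons emitted farther than $\Delta$ from every tooth is then at most
\begin{equation}
\frac{p_{\max}}{\bar p}\,\frac{\delta\omega_{\rm AS}^2}{\Delta^2}.
\end{equation}
For the benchmark star and $\Delta=\Omega/4$, \Eq{eq:AS} makes the second factor about $0.01$. As we discuss next, however, linear theory applies to axion stars only when the signal is much weaker than in that benchmark.

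\subsection{Range of Validity}\label{sec:validity}

The results above follow from the assumptions of \Sec{sec:transfer}. Here we give order-of-magnitude estimates of when a real neutron star satisfies them.

A fractional change in the plasma density $n_e$ shifts the phase of a ray by
\begin{equation}\label{eq:dphi}
|\delta\phi|\sim\int\frac{\omega_p^2}{2\omega}\frac{|\delta n_e|}{n_e}\,dt\sim m_ar_c\,\frac{|\delta n_e|}{n_e}.
\end{equation}
The full gain therefore requires the large-scale density to repeat to about $4\times10^{-7}$ over a time $\tau_c$. A permanent distortion is harmless, since it only changes $h$. Spin-down at $\dot P/P\sim10^{-12}\,{\rm s}^{-1}$ changes the density by only $2\times10^{-9}$ in that time. Pulsars with active pair discharges are unlikely to be so quiet, and stars without discharges are better candidates. We do not know whether real magnetospheres meet this condition.

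Partial stability gives a partial gain. Suppose the phase noise is Gaussian and independent of $\psi$, and that its change over a lag $\tau$ has variance $\mathcal D(\tau)$ on each ray. Then $\gamma_j$ in \Eq{eq:gain} is multiplied by $e^{-\mathcal D(jP)/2}$. For a random walk, $\mathcal D=2|\tau|/\tau_{\rm pl}$ with $\tau_{\rm pl}\ll\tau_c$, one finds
\begin{equation}
\mathcal G^2=\sum_je^{-2|j|P/\tau_{\rm pl}}=\coth(P/\tau_{\rm pl}).
\end{equation}
Stability over 100 rotations still gives $\mathcal G=10$. Time-dependent interstellar scattering reduces the correlation in the same way, which disfavors strongly scattered sight lines. The flicker is unaffected by phase noise, because \Eq{eq:F} contains only the $|A_\alpha|^2$. It must, however, be distinguished from interstellar scintillation.

Linearity limits the luminosity $L$. The electron quiver momentum in units of $m_e$ is $\eta\sim\sqrt{2\alpha_{\rm EM}L}/(m_em_ar_c)$, and it changes $\omega_p^2$ by a fraction of order $\eta^2$. By \Eq{eq:dphi}, the resulting phase is small when
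\begin{equation}\label{eq:Lnl}
L\lesssim\frac{m_e^2\,m_ar_c}{2\alpha_{\rm EM}}\sim10^{23}\ {\rm erg/s}.
\end{equation}
At 1 kpc this corresponds to about 1 mJy in a bandwidth of $10^{-5}m_a$. Parametric instabilities~\cite{Tolman} may impose a further limit.

For the benchmark minicluster, rest energy enters the aperture at the rate $\pi b_c^2v\,m_an\simeq5\times10^{27}$ erg/s. The radial conversion probability is about $\pi g_{a\gamma\gamma}^2B^2r_c/(3m_av_c)\sim3\times10^{-7}$~\cite{Hook}, using $B\simeq3\times10^{13}$ G and an infall speed $v_c\simeq0.4$ at $r_c$. Thus $L$ is a few times $10^{21}$ erg/s, within the limit of \Eq{eq:Lnl}. In contrast, the $10^9$ mJy quoted in Ref.~\cite{Witte23} for the benchmark axion star corresponds to $L\sim10^{32}$ erg/s and $\eta\gg1$. We make no claim of a comb for that event, or for events bright enough to be seen in M31.

\section{Conclusions}\label{sec:conc}

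We have derived the spectrum and the flux statistics of a minicluster-neutron star encounter while keeping the phase of the axion field. In the magnetosphere model used for ray tracing, plasma broadening distributes the signal among harmonics of the spin frequency and leaves each harmonic as narrow as the incident axion line. For the benchmark of Ref.~\cite{Witte23}, a line of fractional width $10^{-6}$ resolves into teeth of width $2\times10^{-14}$. Equation~\eqref{eq:bound} turns this structure into a gain in flux sensitivity of more than an order of magnitude, with no need to model the waveform. The smooth light curve is likewise only a mean, and \Eq{eq:mu} shows that the flux fluctuates about it by nearly $100\%$.

A detected comb would give the spin period from its spacing. The stacked tooth profile would give the internal velocity distribution of the minicluster, up to the scale factor $v$. The width of the teeth and the flicker time are related by \Eq{eq:tauc}, which provides a test of the interpretation.

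The mean brightness and the sky pattern still have to be obtained by ray tracing, and we have not estimated event rates. The main open question is whether quiet magnetospheres are stable enough to preserve the comb. Searches for faint Galactic events can allow for this possibility by recording voltages, and analyses of existing power spectra should include the flicker.

\end{document}
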